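\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\newcommand{\bG}{\overline{G}}
\newcommand{\sz}[1]{\|#1\|}

\begin{document}

\title{\bf\Large The Ramsey numbers of long cycles versus wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $C_n$ for the cycle of length $n$ and $W_m$ for the wheel with $m$
spokes. Surahmat, Baskoro and Tomescu conjectured that $R(C_n,W_m)=2n-1$ for
even $m\leq n$, and Zhang, Zhang and Chen conjectured that $R(C_n,W_m)=2m+1$
for odd $n$ and even $m>n$. For even $n$ and even $m>n$, DeBiasio and Wimbish
recently found the asymptotic value. We determine $R(C_n,W_m)$ exactly for
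every sufficiently large $n$ and every $m$. The answer is explicit, except
that for even $n$ and very large $m$ it is given in terms of
$R(C_n,K_{1,m})$, which it exceeds by at most one. In particular, both
conjectures hold for all but finitely many pairs $(n,m)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $|G|$, $e(G)$,
$\delta(G)$ and $\bG$ for its order, size, minimum degree and complement. The
\emph{wheel} $W_m=K_1\vee C_m$ has $m+1$ vertices, and the vertex joined to
the cycle is its \emph{hub}. The \emph{Ramsey number} $R(G_1,G_2)$ is the
smallest $N$ for which no graph $G$ of order $N$ has both
$G_1\not\subseteq G$ and $G_2\not\subseteq\bG$.

Surahmat, Baskoro and Tomescu \cite{SBT} conjectured in 2006 that
$R(C_n,W_m)=2n-1$ whenever $m$ is even, $n\geq m$ and $(n,m)\neq(4,4)$. Chen
et al.\ proved this when the wheel is not too large, and also settled the
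corresponding question for odd $m$.

\begin{theorem}[Chen et al.\ \cite{CCMN,CCNZ}]\label{t:chen}
Let $n\geq m\geq 3$ and $n\geq 4$. Then
$$R(C_n,W_m)=\begin{cases}
3n-2, & m \text{ is odd};\\
2n-1, & m \text{ is even and } n\geq 3m/2+1.
\end{cases}$$
\end{theorem}

Zhang, Broersma and Chen \cite{ZBC} confirmed the conjecture for
$n\geq m+502$. They also obtained some values for even $n$ and odd $m>n$.
Several small cases of the conjecture were proved by Shao and Jiang
\cite{SJ}. Infinitely many cases remained open, among them the diagonal one,
$m=n$.

For odd $n$ and even $m>n$, Zhang, Zhang and Chen \cite{ZZC} conjectured that
$R(C_n,W_m)=2m+1$, and Sanhueza-Matamala \cite{SM} proved this up to an
additive constant. The following values are known. Here too, infinitely many
cases with $m$ close to $n$ were left.

\begin{theorem}[Zhang, Zhang and Chen \cite{ZZC}; Alweiss \cite{Al}]\label{t:odd}
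Let $n\geq 5$ be odd and $m>n$. If $m$ is odd, then
$R(C_n,W_m)=\max\{3n-2,2m+1\}$. If $m$ is even, and $m\geq 3(n-1)/2$ or
$m\geq\max\{n+501,424598\}$, then $R(C_n,W_m)=2m+1$.
\end{theorem}

Much less was known for even $n$. DeBiasio and Wimbish \cite{DW} proved that
$R(C_n,W_m)\leq 2n+332$ for even $m\leq n$; the case $m=n$ was obtained
independently by Zhang and Chen \cite{ZC}. For large even $n$ and even $m$,
DeBiasio and Wimbish also showed that
$$m+n-2\leq R(C_n,W_m)\leq m+n+O(1)\qquad\text{when } n<m\leq 2n,$$
and they determined $R(C_n,W_m)$ asymptotically when $m>2n$. In the last range
it is asymptotic to the cycle--star Ramsey number, for which there is the
following formula.

\begin{theorem}[Allen et al.\ \cite{ALPZ}]\label{t:star}
Let $n$ be even and $\beta=\lceil m/(n-1)\rceil\geq 2$. If
$n\geq 2(19.1\beta)^9$, then
$$R(C_n,K_{1,m})=1+\max\{\beta(n-1),\ m+\lfloor(m-1)/\beta\rfloor\}.$$
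\end{theorem}

Our main result gives all the remaining values for long cycles. The constant
$n_0$ in it does not depend on $m$.

\begin{theorem}\label{t:main}
There is an integer $n_0$ such that the following hold for all $n\geq n_0$ and
$m\geq 3$. If $n$ is odd and $m$ is even, then
$$R(C_n,W_m)=\max\{2n-1,\,2m+1\}.$$
If $n$ is even, then
$$R(C_n,W_m)=\begin{cases}
2n-1, & m \text{ is even and } m\leq n;\\
m+n-1, & m \text{ is even and } n<m\leq 2n-2;\\
3n-2, & m \text{ is odd and } m\leq 2n-3;\\
\max\{f(n,m),\,R(C_n,K_{1,m})\}, & m\geq 2n-1,
\end{cases}$$
where
$$f(n,m)=1+\max\bigl\{\beta(n-1),\ m+\min\{\lfloor m/\beta\rfloor,n-2\}\bigr\}
\quad\text{and}\quad \beta=\Bigl\lceil\frac{m}{n-1}\Bigr\rceil .$$
\end{theorem}

By Theorem \ref{t:star}, the last entry equals $f(n,m)$ whenever
$n\geq 2(19.1\beta)^9$. Theorems \ref{t:chen}, \ref{t:odd} and \ref{t:main}
together cover every pair $(n,m)$ with $n\geq n_0$. Hence each of the two
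conjectures above holds with at most finitely many exceptions. The proof uses
the regularity lemma and gives no useful value of $n_0$.

\section{Preliminaries}

We first collect the classical results that we need, and then prove four
lemmas. As usual, $N(v)$ is the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$,
$e(A)$ counts the edges inside $A$, and $e(A,B)$ counts the edges between $A$
and $B$. A graph $F$ is \emph{pancyclic} if it has cycles of all lengths from
$3$ to $|F|$.

\begin{lemma}\label{l:known}
Let $F$ be a graph of order $r\geq 3$.
\begin{enumerate}
\item[(1)] \textup{(Dirac \cite{Di}, Bondy \cite{Bo})} If $\delta(F)\geq r/2$,
then $F$ is pancyclic or $F=K_{r/2,r/2}$. In both cases $F$ is Hamiltonian.
\item[(2)] \textup{(P\'osa \cite{Po})} If, for each $j$ with $1\leq j<r/2$,
fewer than $j$ vertices have degree at most $j$, then $F$ is Hamiltonian.
\item[(3)] \textup{(Williamson \cite{Wi})} If $\delta(F)\geq r/2+1$, then any
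two vertices are joined by paths of all orders from $3$ to $r$.
\item[(4)] \textup{(Dirac \cite{Di})} If $F$ is connected, then it has a path
of order $\min\{r,2\delta(F)+1\}$.
\item[(5)] \textup{(Erd\H{o}s and Gallai \cite{EG})} $F$ has a path of order
at least $2e(F)/r+1$.
\item[(6)] \textup{(Bondy and Simonovits \cite{BS})} If $F$ has no
$C_{2\ell}$, where $\ell\geq2$, then $e(F)\leq 100\ell r^{1+1/\ell}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:absorb}
Let $V(F)$ be the disjoint union of $Q$ and $T$, where $|Q|\geq3$. If
$\delta(F[Q])>|F|/2$ and every vertex of $T$ has more than $|T|$ neighbors in
$Q$, then $F$ is pancyclic.
\end{lemma}

\begin{proof}
Lemma \ref{l:known}(1) gives the lengths up to $|Q|$. The hypotheses survive
the deletion of vertices of $T$, so it remains to show that $F$ is
Hamiltonian. Let $j<|F|/2$. No vertex has degree at most $j$ if $j\leq|T|$,
and at most $|T|<j$ vertices do if $j>|T|$. Thus Lemma \ref{l:known}(2)
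applies.
\end{proof}

From now on $n$ tends to infinity along a sequence, and all graphs and sets
depend on $n$. The expression $\Omega(n)$ stands for a quantity that is at
least $cn$ for some fixed $c>0$. For a set $A$ of size $O(n)$ we put
$$\sz{A}=\lim |A|/n,$$
passing to a subsequence whenever this is needed for the limit to exist. A set
is an \emph{almost clique} of a graph if all but $o(n^2)$ of its pairs are
edges. A set $A$ is \emph{almost complete} to a disjoint set $B$ if all but
$o(n^2)$ of the pairs between them are edges. We often use the following
observation: if $o(n^2)$ pairs are given, then all but $o(n)$ vertices lie in
only $o(n)$ of them.

\begin{lemma}\label{l:split}
Let $I$ be an almost clique of $F$ that is almost complete to a (possibly
empty) set $K$. If $\sz{I}>1/2$ and $\sz{I}+\sz{K}>1$, then $F$ contains a
$C_n$ for large $n$.
\end{lemma}

\begin{proof}
After deleting $o(n)$ vertices, each vertex of $I$ has $o(n)$ non-neighbors in
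$I\cup K$, and each vertex of $K$ has $o(n)$ non-neighbors in $I$. Choose $n$
of the remaining vertices, as many as possible from $I$. They induce a graph
of minimum degree greater than $n/2$, which is Hamiltonian.
\end{proof}

The next lemma is a standard form of \L uczak's connected matching method
\cite{Lu}. Fractional matchings are applied to cycles versus wheels in a
similar way in \cite{DW}.

\begin{lemma}\label{l:reg}
Let $F$ be a graph of order $O(n)$ with no $C_k$, where $k=\Theta(n)$. Then
$F$ has a spanning subgraph $F'$, missing $o(n^2)$ edges of $F$, such that the
vertex set $D$ of each component of $F'$ satisfies one of the following:
\begin{enumerate}
\item[(i)] there is a partition $D=S\cup K\cup I$ such that
$2|S|+|K|\leq k+o(n)$ and every edge of $F'$ with an end in $I$ has its other
end in $S$; or
\item[(ii)] $k$ is odd and $F'[D]$ is bipartite.
\end{enumerate}
\end{lemma}

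\begin{proof}
Fix $\eta>0$ and apply Szemer\'edi's regularity lemma with parameters that are
small in terms of $\eta$. Let $q$ be the common size of the clusters. Let
$\Gamma$ be the reduced graph, whose edges are the dense regular pairs, and
let $F'$ consist of the edges of $F$ in these pairs. Then $F'$ misses at most
$\eta n^2$ edges of $F$.

We use the embedding lemma for connected matchings \cite{Lu,FL1,FL2}: if a
component of $\Gamma$ has a matching whose clusters contain at least
$k+\eta n$ vertices in total, and either $k$ is even or the component is not
bipartite, then $F$ contains a $C_k$ for large $n$. Splitting every cluster
into halves shows that the same conclusion holds if the component has a
half-integral fractional matching of weight $w$ with $2wq\geq k+2\eta n$.

Consider a component of $\Gamma$, non-bipartite if $k$ is odd. Its maximum
fractional matching and minimum fractional vertex cover have the same weight,
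and both can be taken half-integral. So it has a fractional vertex cover with
values in $\{1,1/2,0\}$ and weight less than $(k+2\eta n)/(2q)$. Let $S,K,I$
be the unions of the clusters with values $1,1/2,0$, respectively. Then
$2|S|+|K|<k+2\eta n$, and all edges of $F'$ at $I$ go to $S$. Every component
of $F'$ is a single vertex or lies in the clusters of one component of
$\Gamma$, so it inherits such a partition or a bipartition. Finally, let
$\eta$ tend to $0$ slowly.
\end{proof}

\begin{lemma}\label{l:rim}
Let $m/n\to\mu>0$. Let $H$ be a set of $O(n)$ vertices of a graph $G$ such
that $\sz{H}>\mu$ and $\bG[H]$ has no $C_m$. Suppose that $H$ has a partition
$A\cup B$ with $\sz{A},\sz{B}>0$ and $e_G(A,B)=o(n^2)$. Then one of the
following holds:
\begin{enumerate}
\item[(1)] $m$ is odd, and $A$ and $B$ are almost cliques of $G$; or
\item[(2)] there is a partition $H=S\cup K\cup I$ such that $I$ is an almost
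clique of $G$, $I$ is almost complete to $K$ in $G$, and
$$\sz{S}\leq\mu/2,\qquad \sz{I}\geq\sz{H}-\mu+\sz{S}>0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:reg} to $F=\bG[H]$ with $k=m$. In $F'$, the set $A$ is
almost complete to $B$. Call a vertex typical if it is adjacent in $F'$ to all
but $o(n)$ vertices of the other part. All but $o(n)$ vertices are typical,
and any two typical vertices of the same part have a common neighbor in $F'$.
Hence all typical vertices lie in one component $D$ of $F'$.

If $D$ satisfies (ii), then the typical vertices of $A$ lie in one color
class, and so do those of $B$. This gives (1). If $D$ satisfies (i), we add
the $o(n)$ vertices of $H\setminus D$ to $S$. Now $2\sz{S}+\sz{K}\leq\mu$, and
(2) follows because $\sz{I}=\sz{H}-\sz{S}-\sz{K}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We begin with the lower bounds. The graph $2K_{n-1}$ has no $C_n$ and its
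complement is bipartite, so $R(C_n,W_m)\geq 2n-1$. For odd $m$ the wheel is
$4$-chromatic, and $3K_{n-1}$ gives $R(C_n,W_m)\geq 3n-2$. For odd $n$, the
graph $K_{m,m}$ gives $R(C_n,W_m)\geq 2m+1$.

Let $m$ be even with $n<m\leq 2n-2$. Take two copies of $K_{m/2}$ with exactly
one common vertex, together with a disjoint $K_{n-1}$. This graph has order
$m+n-2$ and no $C_n$. A vertex of the $K_{n-1}$ has only $m-1$ non-neighbors.
The non-neighbors of any other vertex are the vertices of the $K_{n-1}$ and at
most $m/2-1$ further vertices, so they span no matching of size $m/2$ in the
complement. Thus $R(C_n,W_m)\geq m+n-1$.

Let $m\geq 2n-1$. Clearly $R(C_n,W_m)\geq R(C_n,K_{1,m})$. In $\beta K_{n-1}$
every vertex has fewer than $m$ non-neighbors, so $R(C_n,W_m)>\beta(n-1)$. Put
$p=\min\{\lfloor m/\beta\rfloor,n-2\}$. As
$\lfloor(m-1)/\beta\rfloor\leq n-2$, either $p=\lfloor(m-1)/\beta\rfloor$ or
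$m=\beta p$. In each case we construct a graph of order $m+p$ whose blocks
have order at most $p+1\leq n-1$ and whose complement has no $W_m$.

If $p=\lfloor(m-1)/\beta\rfloor$, we use the graph from \cite{ALPZ}. It
consists of $\beta+1$ copies of $K_{p+1}$, of which $m-1-\beta p$ are
components while the others share one vertex. Every vertex has at most $m-1$
non-neighbors. If $m=\beta p$, take $\beta$ copies of $K_{p+1}$ that share one
vertex $z$, and attach a copy of $K_p$ as a new block at some vertex other
than $z$. Only the $p-1$ new vertices have as many as $m$ non-neighbors. Each
of them has exactly $m$, and one of these is $z$, which is adjacent to the
other $m-1$. So the complement has no $W_m$. This proves
$R(C_n,W_m)\geq f(n,m)$.

\medskip
We turn to the upper bounds. Suppose that they fail for arbitrarily large $n$.
Then there is a sequence of triples $(n,m,G)$ with $n\to\infty$ such that $G$
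has no $C_n$, $\bG$ has no $W_m$, and $N=|G|$ is the value claimed in Theorem
\ref{t:main}. By Theorems \ref{t:chen} and \ref{t:odd}, we may assume that one
of the following holds along the whole sequence:
\begin{enumerate}
\item[(a)] $m$ is even and $2(n-1)/3<m\leq 2n-2$; moreover, either $n$ is even
and $N=\max\{m,n\}+n-1$, or $n$ is odd, $m\leq n+500$ and
$N=\max\{2n-1,2m+1\}$;
\item[(b)] $n$ is even, $m$ is odd, $n<m\leq 2n-3$ and $N=3n-2$;
\item[(c)] $n$ is even, $m\geq 2n-1$ and $N=\max\{f(n,m),R(C_n,K_{1,m})\}$.
\end{enumerate}
In (a) and (b) we have $N\geq\max\{m,n\}+n-1$. In (c) we have $\beta\geq3$ and
\begin{equation}\label{e:gap}
f(n,m)-m\geq\max\Bigl\{\beta(n-1)-m,\ \frac m\beta\Bigr\}
\geq\frac{\beta}{\beta+1}(n-1),
\end{equation}
where the last step takes the average with weights $1/(\beta+1)$ and
$\beta/(\beta+1)$. Write $V=V(G)$. Throughout, we use the fact that
$\bG-N[v]$ has no $C_m$ for any vertex $v$, where $N[v]$ is taken in $G$.

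Given a partition $V=X\cup Q_1\cup\dots\cup Q_t$, let
$$V_i=Q_i\cup\{x\in X: x \text{ has at least } |X|+2
\text{ neighbors in } Q_i\}.$$
An edge of $G$ is \emph{stray} if no $V_i$ contains both of its ends. We call
the partition \emph{good} if
\begin{enumerate}
\item[(G1)] $|X|=O(1)$, and no edge joins two different sets $Q_i$;
\item[(G2)] $|Q_i|\leq n+o(n)$ and $\delta(G[Q_i])\geq n/2+\Omega(n)$,
uniformly in $i$; and
\item[(G3)] the sets $V_i$ cover $V$, and there are $O(1)$ stray edges.
\end{enumerate}
The number $t$ need not be bounded. We show first that no good partition
exists, and then we construct one. The sets $V_i$ and inequality
\eqref{e:forest} below follow the treatment of stars in \cite{ALPZ}.

\begin{claim}\label{c:count}
$G$ has no good partition.
\end{claim}

\begin{proof}
Suppose that it has one. By Lemma \ref{l:absorb}, $G[V_i]$ is pancyclic, so
$|V_i|\leq n-1$ and $N\leq t(n-1)$.

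Consider the bipartite graph that joins $x\in X$ to the index $i$ when
$x\in V_i$. Suppose that it has a cycle. This cycle passes through at least
two and at most $|X|$ indices. For each such index $i$, choose distinct
neighbors in $Q_i$ of the two vertices of $X$ next to $i$ on the cycle. By
Lemma \ref{l:known}(3), they are joined by paths of all orders from $3$ to
$|Q_i|$. As any two sets $Q_i$ have more than $n$ vertices in total, the
orders can be chosen to give a $C_n$. So the bipartite graph is a forest.
Hence any two sets $V_i$ share at most one vertex, and
\begin{equation}\label{e:forest}
\sum_{i=1}^t|V_i|\leq N+t-1.
\end{equation}
Choose $v_i\in Q_i$ incident with no stray edge. Then $v_i$ has no neighbor
outside $V_i$.

Assume first that $t\geq4$. Call a vertex \emph{$i$-exceptional} if it lies in
every $V_j$ with $j\neq i$, but not in $V_i$. Any two exceptional vertices,
for the same index or for different ones, would lie together in two of the
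sets $V_j$. So there is at most one exceptional vertex altogether, and it is
exceptional for only one index.

Fix $i$. Let $Q=\bigcup_{j\neq i}Q_j$, and let $T$ be the set of vertices of
$X\setminus V_i$ that are not $i$-exceptional. The graph $\bG[Q]$ is complete
multipartite with at least three parts, so (G2) gives
$\delta(\bG[Q])\geq|Q|/2+\Omega(n)$. Each vertex of $T$ lies outside some
$V_j$ with $j\neq i$, and thus has $\Omega(n)$ non-neighbors in $Q$. By Lemma
\ref{l:absorb}, $\bG[Q\cup T]$ is pancyclic. Since $v_i$ is not the hub of a
$W_m$, we get $|Q\cup T|\leq m-1$.

Consequently $N-|V_i|\leq m-1$ for all indices $i$ but at most one, and
$N-|V_i|\leq m$ for the remaining index. The first bound gives
\begin{equation}\label{e:one}
N\leq m+n-2.
\end{equation}
Summing over $i$ and using \eqref{e:forest}, we obtain
$tN-(N+t-1)\leq t(m-1)+1$, that is,
\begin{equation}\label{e:two}
N\leq m+\frac{m}{t-1}.
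\end{equation}

In (c), $N>\beta(n-1)$ forces $t\geq\beta+1\geq4$, and then \eqref{e:one} and
\eqref{e:two} give $N<f(n,m)$, a contradiction. In (a) and (b), \eqref{e:one}
is false, so $t\leq3$. Since $N\leq t(n-1)$, we are in (a) and $t=3$.

Let $U_i$ be the set of vertices that lie in $V_i$ and in no other $V_j$.
Suppose that two of these sets, say $U_2$ and $U_3$, have at least $m/2$
vertices. Only stray edges join $U_2$ to $U_3$, and $K_{m/2,m/2}$ remains
Hamiltonian after $O(1)$ edges are deleted. So $v_1$ is the hub of a $W_m$ in
$\bG$, a contradiction. We may therefore assume that
$|U_2|,|U_3|\leq m/2-1$. Then
$$N\leq|V_1|+|U_2|+|U_3|+|V_2\cap V_3|\leq m+n-2,$$
again a contradiction.
\end{proof}

Passing to a subsequence, we may assume that $m/n$ either converges or tends
to infinity.

\begin{case}
$m/n\to\mu<\infty$.
\end{case}

In (c), Theorem \ref{t:star} gives $N=f(n,m)$. So $N=O(n)$ in all cases. Put
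$\lambda=\sz{V}$ and $\kappa=\lambda-\mu$. Using \eqref{e:gap}, we have
\begin{equation}\label{e:par}
\begin{array}{ll}
\lambda=\max\{\mu,1\}+1 \text{ and } \kappa\geq1 & \text{in (a)},\\
\lambda=3 \text{ and } \kappa\geq1 & \text{in (b)},\\
\mu\geq2,\ \lambda\geq3 \text{ and } \kappa\geq3/4 & \text{in (c)}.
\end{array}
\end{equation}
If $n$ is odd, then we are in (a) and $\mu\leq1$.

The second part of the next claim is an approximate version of the core lemma
of Shao and Jiang \cite{SJ}; see also \cite{ZBC}.

\begin{claim}\label{c:clique}
Every almost clique $I$ of $G$ has $\sz{I}\leq1$. If (a) holds and $\mu\leq1$,
then $\sz{I}<1$.
\end{claim}

\begin{proof}
The first statement follows from Lemma \ref{l:split}. Suppose that (a) holds,
$\mu\leq1$ and $\sz{I}=1$. Choose $Q\subseteq I$ with $|Q|\leq n-1$ and
$\delta(G[Q])\geq n-o(n)$. Let $T$ be the set of vertices outside $Q$ with at
least $n/10$ neighbors in $Q$. Then $|Q\cup T|\leq n-1$, for otherwise Lemma
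\ref{l:absorb}, applied to $Q$ and $n-|Q|=o(n)$ vertices of $T$, gives a
$C_n$. So the set $Y=V\setminus(Q\cup T)$ has size
$r\geq N-n+1\geq\max\{m,n\}$. If $n$ is odd, then in fact
$r\geq\max\{n,2m-n+2\}>m$.

Suppose that every vertex of $Y$ has fewer than $m/2$ non-neighbors in $Y$.
Then $\delta(G[Y])\geq r-m/2\geq r/2$. As $G$ has no $C_n$, Lemma
\ref{l:known}(1) shows that $n$ is odd and $G[Y]=K_{r/2,r/2}$. But this forces
$r=m$, a contradiction.

Thus some $v\in Y$ has non-neighbors $y_1,\dots,y_{m/2}$ in $Y$. Since
$|Q|-3n/10>m/2$, we can greedily choose distinct vertices $x_i\in Q$ such that
$x_i$ is nonadjacent to $v$, $y_i$ and $y_{i+1}$ (indices modulo $m/2$). The
cycle $y_1x_1y_2x_2\cdots y_{m/2}x_{m/2}y_1$ and the hub $v$ form a $W_m$ in
$\bG$, a contradiction.
\end{proof}

Let $G'$ be the subgraph of $G$ given by Lemma \ref{l:reg} with $k=n$. Call a
vertex \emph{typical} if it is incident with $o(n)$ edges of
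$E(G)\setminus E(G')$. All but $o(n)$ vertices are typical.

\begin{claim}\label{c:comp}
Every component of $G'$ has order at most $n+o(n)$.
\end{claim}

\begin{proof}
Let $D$ be the vertex set of a largest component, and suppose that
$\sz{D}>1$. We choose disjoint sets $J,L\subseteq D$ such that all edges of
$G'$ at $J$ go to $L$. If $D$ satisfies Lemma \ref{l:reg}(i), let $J$ and $L$
be the sets called $I$ and $S$ there. Then
$$\sz{L}\leq1/2\quad\text{and}\quad \sz{J}\geq\sz{D}-1+\sz{L}>\sz{L}.$$
Otherwise $n$ is odd, and we let $J$ and $L$ be the color classes of $G'[D]$,
with $|J|\geq|L|$. In both cases $\sz{J}>0$. Take a typical vertex $v\in J$
and put $H=V\setminus(L\cup N[v])$. Then $\sz{H}=\lambda-\sz{L}$, the set $H$
contains all but $o(n)$ vertices of $J$, and only $o(n^2)$ edges of $G[H]$
meet $J$.

Suppose first that $\sz{H}>\mu$. Apply Lemma \ref{l:rim}, with $A$ consisting
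of half of the vertices of $J\cap H$. As $A$ is not an almost clique, we get a
partition $H=S\cup K\cup I$ as in (2). All but $o(n)$ vertices of $I\cup K$
have $\Omega(n)$ neighbors in $I$, so $\sz{J\cap(I\cup K)}=0$. Hence
$\sz{S}\geq\sz{J}$ and
$$\sz{I}\geq\sz{H}-\mu+\sz{J}=\kappa+\sz{J}-\sz{L}.$$
In (a) and (b), this gives $\sz{I}>1$ if $D$ satisfies (i). Otherwise $n$ is
odd and it gives $\sz{I}\geq1$. Both contradict Claim \ref{c:clique}. In (c),
$D$ satisfies (i), so $\sz{I}>3/4$ and
$$\sz{I}+\sz{K}=\sz{H}-\sz{S}\geq\mu+\kappa-\frac12-\frac\mu2\geq\frac54 .$$
Now Lemma \ref{l:split} gives a $C_n$, a contradiction.

So $\sz{H}\leq\mu$, that is, $\sz{L}\geq\kappa\geq3/4$. It follows that $n$ is
odd and $J,L$ are the color classes of $G'[D]$. Since
$2=\lambda\geq\sz{J}+\sz{L}\geq2\kappa=4-2\mu\geq2$, we have
$\mu=\sz{J}=\sz{L}=1$.

We claim that $J$ is almost complete to $L$ in $G$. If not, there is a set
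$B\subseteq L$ with $\sz{B}>0$ in which every vertex has $\Omega(n)$
non-neighbors in $J$. Let $J'$ be the set of typical vertices of $J$. By
averaging, some $u\in J'$ has $\Omega(n)$ non-neighbors in $B$. Choose
$Q\subseteq J'\setminus N[u]$ with $m-o(n)\leq|Q|\leq m$, and a set $T$ of
$m-|Q|$ non-neighbors of $u$ in $B$. By Lemma \ref{l:absorb}, $\bG[Q\cup T]$
contains a $C_m$. This is a contradiction.

Thus there are sets $A_1\subseteq J$ and $A_2\subseteq L$ of size $n-o(n)$
such that each vertex of either set is adjacent to all but $o(n)$ vertices of
the other. Any $a_1\in A_1$ and $a_2\in A_2$ can be joined greedily by a path
of the even order $n-1$ that avoids any prescribed third vertex. As $G$ has no
$C_n$, no vertex has neighbors in both $A_1$ and $A_2$. Hence there is a
partition $V=Y_1\cup Y_2$ such that $A_i\subseteq Y_i$ and no vertex of $Y_i$
has a neighbor in $A_i$. Since $N\geq2m+1$, we may assume that
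$|Y_1|\geq m+1$. Choose $m+1$ vertices of $Y_1$, at least $m/2+1$ of them in
$A_1$. One vertex of $A_1$ serves as a hub, and the other $m$ chosen vertices
span a $C_m$ in $\bG$ by Lemma \ref{l:known}(1). This is a contradiction.
\end{proof}

\begin{claim}\label{c:deg}
$\delta(G)\geq n/2+\Omega(n)$.
\end{claim}

\begin{proof}
Otherwise there is a vertex $v$ with $\sz{N(v)}\leq1/2$. Put
$H=V\setminus N[v]$. By \eqref{e:par},
$\sz{H}\geq\lambda-1/2\geq\max\{3/2,\mu+1/4\}$. By Claim \ref{c:comp}, we can
group the components of $G'$ to obtain a partition $H=A\cup B$ with
$\sz{A},\sz{B}>0$ and $e_G(A,B)=o(n^2)$. Apply Lemma \ref{l:rim}. If $m$ is
odd, then $\sz{H}\geq5/2$, so (1) is excluded by Claim \ref{c:clique}. Thus we
get a partition $H=S\cup K\cup I$ as in (2).

All but $o(n)$ vertices of $I\cup K$ are adjacent in $G'$ to all but $o(n)$
vertices of $I$, and these vertices lie in one component of $G'$. So
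$\sz{I}+\sz{K}\leq1$ by Claim \ref{c:comp}. Therefore $\sz{S}\geq\sz{H}-1$ and
$$\sz{I}\geq2\sz{H}-\mu-1\geq\lambda+\kappa-2.$$
By \eqref{e:par}, the right side is at least $1$, and it exceeds $1$ unless
(a) holds and $\mu\leq1$. This contradicts Claim \ref{c:clique}.
\end{proof}

We now construct a good partition. By Claim \ref{c:deg}, a component of $G'$
that contains a typical vertex has more than $n/2$ vertices. So there are
$t=O(1)$ such components. Let $A_1,\dots,A_t$ be their sets of typical
vertices. Then $|A_i|\leq n+o(n)$ and $\delta(G[A_i])\geq n/2+\Omega(n)$. Each
of the remaining $o(n)$ vertices has $\Omega(n)$ neighbors in some $A_i$.
Assigning it to such a set gives a partition $V=B_1\cup\dots\cup B_t$ with
$A_i\subseteq B_i$ and $|B_i|\leq n+o(n)$.

Any two vertices $x,y\in B_i$ have distinct neighbors in
$A_i\setminus\{x,y\}$. By Lemma \ref{l:known}(3), applied to
$G[A_i\setminus\{x,y\}]$, they are joined in $G[B_i]$ by paths of all orders
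from $5$ to $|A_i|$. Since $|A_i|+|A_j|>n$ for $i\neq j$, two disjoint edges
between $B_i$ and $B_j$ would give a $C_n$. So a single vertex meets all edges
between $B_i$ and $B_j$.

Let $X$ contain one such vertex for each pair $\{i,j\}$, and put
$Q_i=B_i\setminus X$. Then (G1) holds, and (G2) holds because
$\delta(G[Q_i])\geq\delta(G)-|X|$. As $t=O(1)$, every vertex of $X$ has
$\Omega(n)$ neighbors in some $Q_i$, and there are at most
$t|X|(|X|+1)+|X|^2$ stray edges. So (G3) holds as well, contradicting Claim
\ref{c:count}.

\begin{case}
$m/n\to\infty$.
\end{case}

Here (c) holds. By Lemma \ref{l:known}(6), a graph of order $r\geq m$ with no
$C_n$ has at most
$$50n\,r^{1+2/n}\leq100nr\sqrt{r/n}=o(r^2)$$
edges. In particular $e(G)=o(N^2)$. There is a graph of order
$R(C_n,K_{1,m})-1$ with no $C_n$ in which every vertex has fewer than $m$
non-neighbors, so the same bound gives $R(C_n,K_{1,m})=m+o(m)$. Hence
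$N=m+o(m)$. Put $d=N-1-m$. Since $\beta\to\infty$, \eqref{e:gap} gives
$d\geq n-o(n)$. Since $N\geq R(C_n,K_{1,m})$, we have $\delta(G)\leq d$.

Let $Z$ be the set of vertices with at most $N/100$ non-neighbors. Any two of
them have more than $n$ common neighbors, so $n/2$ of them could be joined
greedily into a $C_n$. Thus $|Z|<n/2$.

\begin{claim}\label{c:posa}
Let $U\subseteq V$ with $|U|=m$. Suppose that $U\cap Z=\emptyset$, or that
$U\cap Z$ is a single vertex with at least two non-neighbors in $U$. Then
$\bG[U]$ is Hamiltonian.
\end{claim}

\begin{proof}
In $\bG[U]$, every vertex has degree at least $2$, and every vertex outside
$Z$ has degree at least $N/100-(N-m)\geq N/200$. Since $e(G)=o(N^2)$, only
$o(N)$ vertices have degree less than $m/2$. So Lemma \ref{l:known}(2)
applies.
\end{proof}

By Claim \ref{c:posa}, no vertex has $m$ non-neighbors outside $Z$. In other
words,
\begin{equation}\label{e:cost}
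|N(u)\cup Z|\geq d+1\qquad\text{for all } u\in V\setminus Z.
\end{equation}
As $\delta(G)\leq d=o(N)$, it follows that $Z\neq\emptyset$.

\begin{claim}\label{c:one}
$|Z|=1$.
\end{claim}

\begin{proof}
Suppose that $z_1,z_2\in Z$ are distinct. Let $A$ be the set of common
neighbors of $z_1$ and $z_2$ that have degree at most $N/1000$, and let
$B=V\setminus(A\cup\{z_1,z_2\})$. Then $|A|\geq0.97N$ and $A\cap Z=\emptyset$.
Define $a$ and $b$ by $2e(A)=anN$ and $e(A,B)=bnN$. Summing \eqref{e:cost}
over $A$, we get
$$(d+1)|A|\leq2e(A)+e(A,B)+2|A|+|Z|N/100.$$
Hence $a+b\geq0.96$.

Deleting at most $n$ vertices from $G[A]$ destroys at most $nN/1000$ edges. By
Lemma \ref{l:known}(5), the remaining graph has a path of order at least
$(a-0.002)n$. Also, the bipartite graph of edges between $A$ and $B$ has a
subgraph of minimum degree at least $bn$. So it contains paths with both ends
in $A$ of every odd order up to $2bn-1$.

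If $b\geq0.51$, such a path of order $n-1$ forms a $C_n$ with $z_1$. If
$a\geq0.51$, we find two disjoint paths of order $n/2-1$ in $G[A]$. Otherwise
$a,b\geq0.45$. We then take a path with ends in $A$ of an odd order
$k=0.8n+O(1)$, and a disjoint path of order $n-2-k$ in $G[A]$. In the last two
cases, the two paths form a $C_n$ with $z_1$ and $z_2$. This is a
contradiction.
\end{proof}

Write $Z=\{z\}$, and let $v$ be a vertex of minimum degree. By \eqref{e:cost},
$\delta(G)=d$ and $z\notin N[v]$. So $V\setminus N[v]$ has exactly $m$
vertices and contains $z$. By Claim \ref{c:posa}, $z$ has at most one
non-neighbor in this set. Hence there is a set $X_0\supseteq\{z,v\}$ with
$|X_0|\leq3$ such that every vertex outside $X_0$ is adjacent to $z$ or to
$v$. If $G-X_0$ has an edge $z'v'$ with $z'\in N(z)$ and $v'\in N(v)$, fix one
and put $X=X_0\cup\{z',v'\}$. Otherwise put $X=X_0$. In both cases
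$\delta(G-X)\geq d-5\geq n-o(n)$.

\begin{claim}\label{c:small}
Every component of $G-X$ has order at most $n-1$.
\end{claim}

\begin{proof}
Suppose that some component has order at least $n$. As $n$ is even, Lemma
\ref{l:known}(1) shows that its order is greater than $2(d-5)$. By Lemma
\ref{l:known}(4), it contains a path $P=p_1p_2\cdots p_r$ with $r\geq1.9n$.
For each $i$, choose a neighbor $\tau(i)\in\{z,v\}$ of $p_i$, and call it the
\emph{type} of $p_i$.

The ends of a subpath of order $n-1$ have different types, since $G$ has no
$C_n$. So both types occur on $P$, and some edge of $P$ has ends of different
types. Therefore the edge $z'v'$ was chosen. A subpath of order $n-4$ with
ends of different types would form a $C_n$ with the path $zz'v'v$. Thus, for
$1\leq i\leq0.9n$,
$$\tau(i+3)=\tau(i+n-2)\neq\tau(i).$$
In particular, $\tau$ has period $6$ on this range.

Let $k\leq0.6n$ be even and positive. If $\tau(i+k-1)=\tau(i)$ for all
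$i\leq6$, then the $6$-periodic extension of $\tau$ has the period
$3(k-1)\equiv3\pmod 6$, which is impossible. So the first $0.7n$ vertices of
$P$ contain a subpath of order $k$ whose ends have different types. By
symmetry, so do the last $0.7n$ vertices. Choose two such subpaths, one at
each end of $P$, with orders adding up to $n-2$. They are disjoint, and they
form a $C_n$ with $z$ and $v$, a contradiction.
\end{proof}

Let $Q_1,\dots,Q_t$ be the vertex sets of the components of $G-X$. Then (G1)
and (G2) hold, and $d\leq n+3$. The vertex $z$ has at most $d+2=O(n)$
non-neighbors, so $z\in V_i$ for all but $O(1)$ indices $i$. Note that
$t\to\infty$.

Let $x\in X\setminus\{z\}$. If $x$ had neighbors in two sets $Q_i$ and $Q_j$
with $z\in V_i\cap V_j$, then Lemma \ref{l:known}(3) would give a $C_n$
through $z$, $Q_i$, $x$ and $Q_j$. So $x$ has neighbors in only $O(1)$ sets
$Q_i$. As $x$ has degree at least $d$, it lies in some $V_i$. It also follows
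that each vertex of $X$ is incident with $O(1)$ stray edges. Every stray edge
meets $X$, so (G3) holds. This contradicts Claim \ref{c:count} and proves
Theorem \ref{t:main}.\hfill$\Box$

\section{Remarks}

The \emph{fan} $F_k$ is the graph $K_1\vee kK_2$. For long even cycles,
estimates of $R(C_n,F_k)$ were given by You and Lin \cite{YL} and by DeBiasio
and Wimbish \cite{DW}. Theorem \ref{t:main} yields the exact values.

\begin{corollary}
If $n\geq n_0$ and $k\geq2$, then $R(C_n,F_k)=R(C_n,W_{2k})$.
\end{corollary}

\begin{proof}
We have $K_{1,2k}\subseteq F_k\subseteq W_{2k}$. In each graph constructed in
Section 3 for even $m=2k$, the non-neighbors of any vertex span no matching of
size $k$ in the complement. So all the lower bounds hold for $F_k$ too.
\end{proof}

For even $n\geq n_0$ and $m\geq2n-1$, the constructions in Section 3 show that
$R(C_n,K_{1,m})\geq f(n,m)-1$. Hence
$$R(C_n,K_{1,m})\leq R(C_n,W_m)\leq R(C_n,K_{1,m})+1,$$
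and both values occur. In the range of Theorem \ref{t:star}, the wheel needs
the extra vertex precisely when $\beta$ divides $m$ and
$\beta^2(n-1)/(\beta+1)<m<\beta(n-1)$. When $m$ is very large compared with
$n$, evaluating $R(C_n,K_{1,m})$ is closely related to the open Tur\'an
problem for even cycles; see \cite{ALPZ}.

Our argument does not cover $n<n_0$, so finitely many cases of the conjectures
in \cite{SBT} and \cite{ZZC} remain open.

\end{document}
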